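\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title{On boundedness and existence of steady Navier--Stokes flows
in plane exterior domains: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Korobkov, Pileckas and Russo showed that a steady Navier--Stokes flow with
finite Dirichlet integral in a plane exterior domain is bounded near infinity,
and that such a flow exists for all boundary data of zero total flux. We derive
both theorems from the energy balance, localized by a truncation of the total
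head pressure. The proofs are self-contained and do not use level curves.
\end{abstract}

\section{Introduction}

Consider a viscous incompressible fluid filling a domain $\Omega\subset\R^2$,
the exterior of finitely many disjoint bounded Lipschitz obstacles with
boundaries $\Gamma_1,\dots,\Gamma_N$. Its steady motions are described by
\begin{gather}
-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \Div u=0
\qquad\text{in }\Omega,\label{NS}\\
u=a\qquad\text{on }\partial\Omega.\label{BC}
\end{gather}
A solution with $\int_\Omega|\nabla u|^2dx<\infty$ is called a
\emph{$D$-solution}. We write $\F_j=\int_{\Gamma_j}a\cdot n\,ds$ for the
fluxes, $n$ being the outward normal, and fix $R_0$ with
$\partial\Omega\subset\{|x|<R_0/2\}$.

J.~Leray \cite{L} constructed $D$-solutions when every $\F_j$ vanishes, and
A.~Russo \cite{R} allowed small fluxes. In the plane a finite Dirichlet integral
does not prevent a function from growing at infinity. D.~Gilbarg and
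H.~Weinberger \cite{GW} proved that the pressure of a $D$-solution nevertheless
has a limit, and that the velocity has a limit in the mean provided it is
bounded. C.~Amick \cite{A88} obtained boundedness for $a=0$. The general case is
the first main result of M.~Korobkov, K.~Pileckas and R.~Russo in \cite{KPR}.

\begin{Theorem}\label{T1}
Every $D$-solution of \eqref{NS} satisfies
$\sup_{|x|\ge R_0}|u(x)|<\infty$.
\end{Theorem}

The proof in \cite{KPR} starts from the pressure theorem of \cite{GW}. It
produces closed level curves of the total head pressure
$\Phi=p+\frac12|u|^2$ by the Morse--Sard theorem, selects one of them by the
coarea formula, and treats positive, negative and zero total flux separately.
Stronger results came later: uniform convergence of $u$ \cite{KPR19}, and the
basic velocity estimate of J.~Guillod, M.~Korobkov and X.~Ren \cite{GKR},
refined in \cite{KR,KZ}. The proof in \cite{GKR} also works with level sets of
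$\Phi$, and needs in addition estimates for the gradient of the vorticity and
for the direction of the velocity.

The second result of \cite{KPR} is an existence theorem.

\begin{Theorem}\label{T2}
Let $\partial\Omega$ be of class $C^2$, and let $a\in W^{1/2,2}(\partial\Omega)$
satisfy $\F_1+\dots+\F_N=0$. Then \eqref{NS}--\eqref{BC} has a $D$-solution.
\end{Theorem}

Its original proof rests on the solution of Leray's problem in bounded domains
\cite{KPR15}, the Morse--Sard theorem and the Bernoulli law for Sobolev
functions, Kronrod's tree, Hardy spaces, and a maximum principle for the Euler
system. It again has three cases. For bounded domains, the monograph
\cite[\S\S5.2--5.3]{book} contains a simplified planar proof, and \cite{KLW}
treats helical flows by level sets and the coarea formula without the Bernoulli
law.\footnote{We rely on the account of these two arguments given in \cite{Z}.}
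Z.~Zhang \cite{Z} recently reached bounded Lipschitz domains and
$W^{1/2,2}$ data, using level sets and boundary estimates for the Stokes system.

Here both theorems are proved in full with one multiplier, a piecewise linear
function of $\Phi$ that drops from $1$ to $0$ across a layer $t<\pm\Phi<2t$. If
$u$ were unbounded, the energy balance would yield a positive \emph{affine}
function of $t$ that tends to zero as $t\to\infty$. If there were no solution,
the multipliers would pass from $1$ to $0$ on sets of vanishing area while
keeping a bounded Dirichlet integral. Neither proof splits into cases, and none
of the results quoted above is used. In particular, we prove the pressure bound
directly, and we need neither solvability in bounded domains nor any estimate of
the viscous pressure up to the boundary.

Several ideas are borrowed. The maximum principle for $\Phi$ and the choice of
good circles come from \cite{GW}. Lemma~\ref{L1} is an averaged form of the
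level-curve identities of \cite{KPR,KPR15}, and the use of shrinking layers below
the largest boundary value of $\Phi$ is from \cite{KPR15}. Functions of $\Phi$
appear as multipliers in the three-dimensional Liouville problem \cite{CW,C}.
Lemma~\ref{L2} is the computation of \cite[Lemma~4.1]{GW} with a moving centre,
as in Wente's inequality \cite{W}. Section~\ref{s:leray} is Leray's contradiction
argument. The constancy of the limiting pressure on each $\Gamma_j$, reproved in
Lemma~\ref{L4}, is due to L.~Kapitanskii and K.~Pileckas \cite{KP} and to
Amick \cite{A84}.

\section{Notation and preliminaries}

Put $B_r=\{|x|<r\}$, $C_r=\partial B_r$, $\Omega_r=\Omega\cap B_r$,
$\xi^\perp=(-\xi_2,\xi_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and
$\omega=\curl u=\partial_1u_2-\partial_2u_1$. We use the following textbook
facts (see \cite{G}). Weak solutions of \eqref{NS} are smooth in the interior,
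and a $W^{1,2}$ solution in a bounded Lipschitz domain has a pressure in $L^2$.
If $\nabla u\in L^2(\Omega)$, then Hardy's inequalities give
\begin{equation}\label{hardy}
\frac{u}{|x|\log|x|}\in L^2\ \text{near infinity},\qquad
\frac{u}{\dist(x,\partial\Omega)}\in L^2(\Omega_{R_0})\ \text{ if }
u|_{\partial\Omega}=0.
\end{equation}

The momentum equation can be written as
\begin{equation}\label{lamb}
\nabla\Phi=\nu\nabla^\perp\omega-\omega u^\perp .
\end{equation}
Hence $u\cdot\nabla\Phi=-\nu u^\perp\cdot\nabla\omega$. Since
$\Div u^\perp=-\omega$, we obtain the energy balance and the equation for $\Phi$:
\begin{equation}\label{energy}
\Div(\nu\omega u^\perp+\Phi u)=-\nu\omega^2,\qquad
\nu\Delta\Phi-u\cdot\nabla\Phi=\nu\omega^2 .
\end{equation}

For $t>0$ let $f_t(s)$ be equal to $1$ for $s\le t$, to $2-s/t$ for
$t\le s\le2t$, and to $0$ for $s\ge2t$.

\begin{Lemma}\label{L1}
Let $G$ be a bounded domain with $C^1$ boundary, and let $(u,p)$ be a smooth
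solution of \eqref{NS} near $\overline G$. Let $\sigma=\pm1$, suppose that
$\sigma\Phi\notin[t,2t]$ on $\partial G$, and put $\varphi=f_t(\sigma\Phi)$. Then
\begin{equation}\label{trunc}
\int_G\omega u^\perp\cdot\nabla\varphi\,dx=\sigma t\int_G|\nabla\varphi|^2dx,
\qquad
\int_G\Phi\,u\cdot\nabla\varphi\,dx
=\frac32\sigma t\int_{\partial G}\varphi\,u\cdot n\,ds .
\end{equation}
\end{Lemma}

\begin{proof}
The Lipschitz function $\varphi$ is constant on each boundary curve, so
$\int_G\nabla^\perp\omega\cdot\nabla\varphi\,dx=0$. Also
$\nabla\Phi\cdot\nabla\varphi=-\sigma t|\nabla\varphi|^2$ a.e. Thus the first
identity follows from \eqref{lamb}. Next,
$\sigma\Phi\nabla\varphi=\nabla[q(\sigma\Phi)]$, where
$q(s)=\int_{2t}^s\tau f_t'(\tau)\,d\tau$. Outside $[t,2t]$ we have
$q=\frac32tf_t$, so the second identity follows from $\Div u=0$.
\end{proof}

Replacing $(u,p)$ by $(u/\nu,p/\nu^2)$, we may assume $\nu=1$ in both theorems.

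\section{Boundedness of the velocity: proof of Theorem~\ref{T1}}

Let $(u,p)$ be a $D$-solution and let $E=\{|x|\ge R_0\}$.

\begin{Lemma}\label{L2}
The pressure is bounded in $E$.
\end{Lemma}

\begin{proof}
Multiply $u$ and $p$ by a smooth function that vanishes near
$\R^2\setminus\Omega$ and equals $1$ in $E$, and keep the notation. Then
$\nabla u\in L^2(\R^2)$ and
\begin{equation}\label{ext}
\nabla p=\nabla^\perp\omega-(u\cdot\nabla)u+u\Div u+g\quad\text{in }\R^2,
\qquad g\in C_0^\infty(\R^2).
\end{equation}
In polar coordinates $(\rho,\theta)$ centred at an arbitrary point $x$, the
radial component of \eqref{ext} is
\[
\partial_\rho p=\rho^{-1}\bigl(u^\perp\cdot\partial_\theta u
-\partial_\theta\omega\bigr)+g\cdot e_\rho .
\]
Integrate in $\theta$. The term with $\omega$ disappears. Subtracting from
$u^\perp$ its mean over the circle and using Wirtinger's inequality, we get
$|\int u^\perp\cdot\partial_\theta u\,d\theta|\le\rho^2\int|\nabla u|^2d\theta$.
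Now integrate in $\rho$, starting from $0$. The mean of $p$ over any circle
centred at $x$ then differs from $p(x)$ by at most
\[
\frac1{2\pi}\int_{\R^2}\Bigl(|\nabla u(y)|^2+\frac{|g(y)|}{|x-y|}\Bigr)dy\le K,
\]
with $K$ independent of $x$. Consequently $|p-p*\kappa_\rho|\le K$ in $\R^2$,
where $\kappa_\rho$ is the standard radial mollifier supported in $B_\rho$. By
\eqref{ext} and \eqref{hardy}, as $\rho\to\infty$,
\[
\sup_{B_\rho}|\nabla(p*\kappa_\rho)|\le\frac C{\rho^2}
\Bigl(\|\nabla u\|_{L^2}\bigl(1+\|u\|_{L^2(B_{2\rho})}\bigr)+\|g\|_{L^1}\Bigr)
=O\Bigl(\frac{\log\rho}{\rho}\Bigr).
\]
So $p*\kappa_\rho(x)-p*\kappa_\rho(0)\to0$ for each $x$, and
$|p(x)-p(0)|\le2K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Add a constant to $p$ so that $p\ge0$ in $E$. Then
$|u|^2\le2\Phi\le|u|^2+C$ in $E$. Suppose that $u$ is unbounded in $E$. By the
second equation in \eqref{energy}, the maximum of $\Phi$ over
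$\{R_0\le|x|\le r\}$ is attained on the boundary, so
$\max_{C_r}\Phi\to\infty$ as $r\to\infty$. Since
$\int_{R_0}^\infty\bigl(\int_{C_r}|\nabla u|\,ds\bigr)^2\frac{dr}r<\infty$, there
are radii $r_m\uparrow\infty$ such that the oscillation of $u$ on $C_{r_m}$ is at
most $1$. Therefore $\min_{C_{r_m}}\Phi\to\infty$.

Fix $t>t_0:=\max_{C_{R_0}}\Phi$ and put $\varphi_t=f_t(\Phi)$. Then $\varphi_t=1$
on $C_{R_0}$, and $\varphi_t=0$ on $C_{r_m}$ for large $m$. Lemma~\ref{L1} applies
in $G_m=\{R_0<|x|<r_m\}$ with $\sigma=1$. Multiplying the first equation in
\eqref{energy} by $\varphi_t$ and integrating by parts, we find
\[
\int_{G_m}\varphi_t\,\omega^2dx=t\int_{G_m}|\nabla\varphi_t|^2dx
+\int_{C_{R_0}}\Bigl(\frac32t\,u-\omega u^\perp-\Phi u\Bigr)\cdot n\,ds .
\]
Let $m\to\infty$. Since $\omega\in L^2(E)$, we see that
\[
Q(t):=t\int_E|\nabla\varphi_t|^2dx+\int_E(1-\varphi_t)\,\omega^2dx
\]
is an affine function of $t\in(t_0,\infty)$. It is strictly positive, because
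$\varphi_t$ is not constant in $E$.

On the other hand, $\nabla\varphi_t=0$ a.e.\ outside the layer $\{t<\Phi<2t\}$,
and $|u|^2\le4t$ in this layer. The first identity in \eqref{trunc} and the
Cauchy--Schwarz inequality give
\[
t\int_{G_m}|\nabla\varphi_t|^2dx
\le\frac1t\int_{E\cap\{t<\Phi<2t\}}|u|^2\omega^2dx
\le4\int_{E\cap\{\Phi>t\}}\omega^2dx .
\]
Hence $Q(t)\le5\int_{E\cap\{\Phi>t\}}\omega^2dx\to0$ as $t\to\infty$. This is
impossible for a positive affine function.
\end{proof}

\section{Existence of a solution: proof of Theorem~\ref{T2}}

Since the total flux is zero, $a$ has a solenoidal extension
$A\in W^{1,2}(\Omega)$ vanishing outside $B_{R_0}$ \cite[Ch.~III]{G}. For $R>R_0$
let $H_R$ be the space of solenoidal fields in $W^{1,2}_0(\Omega_R)$, extended by
zero, with the norm $\|\nabla w\|_{L^2}=\|\curl w\|_{L^2}$. Throughout this
section we assume that \eqref{NS}--\eqref{BC} has no $D$-solution. We pass to
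subsequences without changing the notation.

\subsection{Leray's contradiction argument}\label{s:leray}

For $\lambda\in[0,1]$ and $w\in H_R$ define $T(\lambda,w)\in H_R$ by
\[
\int\nabla\bigl(A+T(\lambda,w)\bigr):\nabla\eta\,dx
=\lambda\int\bigl((A+w)\cdot\nabla\bigr)\eta\cdot(A+w)\,dx
\qquad\forall\,\eta\in H_R .
\]
The map $T$ is continuous and compact, because $H_R$ embeds compactly in $L^4$.
The map $T(0,\cdot)$ is a constant of norm at most $\|\nabla A\|_{L^2}$.

Fix an integer $k>\|\nabla A\|_{L^2}$. If $T(1,\cdot)$ had fixed points $w$ of
norm at most $k$ for arbitrarily large $R$, a weak limit of the fields $A+w$
would be a $D$-solution. So it has none for some $R=R_k>\max\{k,R_0\}$. By the
homotopy invariance of the Leray--Schauder degree, there are $\lambda_k\in(0,1)$
and $w_k=T(\lambda_k,w_k)\in H_{R_k}$ with $\|\nabla w_k\|_{L^2}=k$. Put
\[
u_k=\frac{A+w_k}k,\qquad \nu_k=\frac1{\lambda_kk}\ge\frac1k .
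\]
Then $u_k$ solves \eqref{NS} in $\Omega_{R_k}$ with viscosity $\nu_k$. Let
$\omega_k$ and $\Phi_k$ be its vorticity and total head pressure. The weak form
of \eqref{lamb} says that the linear functional
\[
L_k(\eta)=\int_{\Omega_{R_k}}\bigl(\nu_k\omega_k\curl\eta
+\omega_ku_k^\perp\cdot\eta-\Phi_k\Div\eta\bigr)dx
\]
vanishes on $W_0^{1,2}(\Omega_{R_k})$. If $\varphi$ and $\zeta$ are Lipschitz
functions that agree on $\partial\Omega$, then $\varphi u_k-\zeta A/k$ belongs to
this space. Since
$\curl(\varphi u_k)=\varphi\omega_k-u_k^\perp\cdot\nabla\varphi$, we obtain
\begin{equation}\label{local}
\nu_k\int\varphi\,\omega_k^2\,dx
-\int\bigl(\nu_k\omega_ku_k^\perp+\Phi_ku_k\bigr)\cdot\nabla\varphi\,dx
=\frac1kL_k(\zeta A).
\end{equation}

We may assume that $\lambda_k\to\lambda$, that $\nabla u_k\rightharpoonup\nabla v$
in $L^2(\Omega)$, and that $u_k\to v$ in $L^6(\Omega_R)$ for every $R$. Here $v=0$
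on $\partial\Omega$. From now on $\omega=\curl v$.

\begin{Lemma}\label{L3}
We have $\nu_k\to0$ and $\int_\Omega\omega v^\perp\cdot A\,dx\ne0$.
\end{Lemma}

\begin{proof}
For $\varphi=\zeta=1$, identity \eqref{local} divided by $\nu_k$ reads
\[
\int\omega_k^2\,dx=\frac1k\int\omega_k\curl A\,dx
+\lambda_k\int\omega_ku_k^\perp\cdot A\,dx .
\]
In the limit, $1=\lambda\int\omega v^\perp\cdot A\,dx$. In particular
$\lambda>0$, so $\nu_k\to0$.
\end{proof}

\subsection{The limit of the total head pressure}

The fields $b_k=\omega_ku_k^\perp$ are bounded in $L^{3/2}(\Omega_R)$ for every
$R$, and $\nu_k\omega_k\to0$ in $L^2$. By \eqref{lamb},
$\Delta(\nu_k\omega_k)=\curl b_k$. The interior $L^{3/2}$ gradient estimate for
the Laplacian shows that $\nu_k\nabla\omega_k$, and hence $\nabla\Phi_k$, is
bounded in $L^{3/2}_{\rm loc}(\Omega)$. After adding suitable constants to the
pressures, we may assume that $\Phi_k$ converges to a function $\Phi$ weakly in
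$W^{1,3/2}_{\rm loc}(\Omega)$, strongly in $L^3_{\rm loc}(\Omega)$, and a.e.
Passing to the limit in \eqref{lamb} gives
\begin{equation}\label{euler}
\nabla\Phi=-\omega v^\perp .
\end{equation}
In particular, $\Phi\in W^{1,3/2}(\Omega_R)$ for every $R$.

Consider the circles $C_r$, $r>R_0$, and the closed curves
$\Gamma_j(h)=\{x\in\Omega:\dist(x,\Gamma_j)=h\}$, $0<h<h_0$, where $h_0$ is small.
On almost every such curve $\gamma$, the function $z_k=\Phi_k-\Phi$ is absolutely
continuous, and
\[
\max_\gamma z_k^2\le\frac1{|\gamma|}\int_\gamma z_k^2\,ds
+2\int_\gamma|z_k||\nabla z_k|\,ds .
\]
By H\"older's inequality, the integral of the right-hand side over any compact
range of $r$ or $h$ tends to zero. Hence, along a diagonal subsequence,
$\Phi_k\to\Phi$ uniformly on almost every one of these curves. Call a curve
\emph{good} if it has this property.

\begin{Lemma}\label{L4}
The trace of $\Phi$ on $\Gamma_j$ is a constant $c_j$, and there are good curves
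$\Gamma_j(h)$ with $h\to0$ on which $\Phi$ tends uniformly to $c_j$. There are good
circles $C_r$ with $r\to\infty$ on which $\Phi$ tends uniformly to some
$c_\infty\in[-\infty,+\infty]$.
\end{Lemma}

\begin{proof}
By \eqref{euler}, \eqref{hardy} and the Cauchy--Schwarz inequality,
\[
\int_0^{h_0}\Bigl(\int_{\Gamma_j(h)}|\nabla\Phi|\,ds\Bigr)\frac{dh}h<\infty,
\qquad
\int_{R_0+2}^\infty\Bigl(\int_{C_r}|\nabla\Phi|\,ds\Bigr)\frac{dr}{r\log r}<\infty .
\]
Both weights have divergent integrals. So the oscillation of $\Phi$ tends to zero
along sequences of good curves with $h\to0$ and $r\to\infty$. Along subsequences,
$\Phi$ tends uniformly to constants $c_j,c_\infty\in[-\infty,+\infty]$. In normal
coordinates $\Phi|_{\Gamma_j(h)}$ converges in $L^1$ to the trace of $\Phi$, so
$c_j$ is finite and equals that trace.
\end{proof}

Let $\zeta\in C_0^\infty(\R^2)$ be equal to a constant $\zeta_j$ near each
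$\Gamma_j$. Then $\Div(\zeta A)=A\cdot\nabla\zeta$ has compact support in $\Omega$.
By \eqref{euler},
\begin{equation}\label{limit}
\begin{aligned}
\lim_{k\to\infty}L_k(\zeta A)
&=\int_\Omega(\zeta\omega v^\perp-\Phi\nabla\zeta)\cdot A\,dx\\
&=-\int_\Omega\nabla(\zeta\Phi)\cdot A\,dx=-\sum_{j=1}^N\zeta_jc_j\F_j .
\end{aligned}
\end{equation}
Taking $\zeta=1$ on $B_{R_0}$ and using Lemma~\ref{L3}, we get $\sum c_j\F_j\ne0$.
Since $\sum\F_j=0$, \emph{the constants $c_1,\dots,c_N$ are not all equal}.

\subsection{The contradiction}

Subtract one constant from $\Phi$ and from all $\Phi_k$ so that
$\max\{c_1,\dots,c_N\}=0$. Put $\zeta_j=1$ if $c_j=0$ and $\zeta_j=0$ if $c_j<0$.
Both values occur. Fix a corresponding function $\zeta$. By \eqref{limit},
$L_k(\zeta A)\to0$.

Let $t>0$ be so small that none of $c_1,\dots,c_N,c_\infty$ lies in $[-2t,0)$. By
Lemma~\ref{L4} we can choose good curves $\Gamma_j(h_j)$ and a good circle $C_r$
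with the following property: on each of them $\Phi$ stays outside $[-2t,-t]$, on
the same side as the corresponding constant. The same is then true of $\Phi_k$ for
large $k$. Let $G\Subset\Omega$ be the domain bounded by these $N+1$ curves. Put
$\varphi_k=f_t(-\Phi_k)$ in $G$, and extend $\varphi_k$ continuously by a constant
to each component of $\Omega\setminus G$. Then $\varphi_k$ is Lipschitz,
$\varphi_k\ge0$, and $\varphi_k=\zeta_j$ on $\Gamma_j$.

The outward flux of $u_k$ from $G$ is $\F_j/k$ through $\Gamma_j(h_j)$ and zero
through $C_r$. By Lemma~\ref{L1} with $\sigma=-1$, identity \eqref{local} becomes
\[
\nu_k\int\varphi_k\,\omega_k^2\,dx+\nu_kt\int|\nabla\varphi_k|^2dx
+\frac{3t}{2k}\sum_{j=1}^N\zeta_j\F_j=\frac1kL_k(\zeta A).
\]
Drop the first term, divide by $\nu_kt$, and recall that $k\nu_k\ge1$. This gives
\begin{equation}\label{cap}
\limsup_{k\to\infty}\int|\nabla\varphi_k|^2dx\le M:=\frac32\sum_{j=1}^N|\F_j| ,
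\end{equation}
a bound that does not depend on $t$.

The function $\varphi_k$ equals $1$ on one boundary component and $0$ on another.
By the trace and Poincar\'e inequalities in $W^{1,1}(\Omega_{R_0})$, there is
$\delta>0$, depending only on $\Omega_{R_0}$, such that
\[
\delta\le\Bigl(\int_{\Omega_{R_0}}|\nabla\varphi_k|\,dx\Bigr)^2
\le\meas\{x\in\Omega_{R_0}:-2t\le\Phi_k\le-t\}\int|\nabla\varphi_k|^2dx .
\]
Let $k\to\infty$. By \eqref{cap} and the a.e.\ convergence of $\Phi_k$,
\[
\delta\le M\meas\{x\in\Omega_{R_0}:-2t\le\Phi<0\}.
\]
As $t\downarrow0$, these sets decrease to the empty set, so the right-hand side
tends to zero. This contradiction proves Theorem~\ref{T2}. \qed

\begin{Remark}
For a bounded plane $C^2$ domain, work in $\Omega$ itself instead of $\Omega_R$ and
omit the circles. The same argument then gives the planar existence theorem of
\cite{KPR15} for zero external force and $a\in W^{1/2,2}(\partial\Omega)$.
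\end{Remark}

{\small
\begin{thebibliography}{99}
\bibitem{A84} C.\,J. Amick, Existence of solutions to the nonhomogeneous steady
Navier--Stokes equations, \emph{Indiana Univ. Math. J.} 33 (1984), 817--830.
\bibitem{A88} C.\,J. Amick, On Leray's problem of steady Navier--Stokes flow past a
body in the plane, \emph{Acta Math.} 161 (1988), 71--130.
\bibitem{C} D. Chae, Relative decay conditions on Liouville type theorem for the
steady Navier--Stokes system, arXiv:2003.05246.
\bibitem{CW} D. Chae, J. Wolf, On Liouville type theorems for the steady
Navier--Stokes equations in $\R^3$, arXiv:1604.07643.
\bibitem{G} G.\,P. Galdi, \emph{An Introduction to the Mathematical Theory of the
Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.
\bibitem{GW} D. Gilbarg, H.\,F. Weinberger, Asymptotic properties of steady plane
solutions of the Navier--Stokes equations with bounded Dirichlet integral,
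\emph{Ann. Scuola Norm. Sup. Pisa} (4) 5 (1978), 381--404.
\bibitem{GKR} J. Guillod, M. Korobkov, X. Ren, Existence and uniqueness for plane
stationary Navier--Stokes flows with compactly supported force,
\emph{Comm. Math. Phys.} 397 (2023); arXiv:2111.11042.
\bibitem{KP} L.\,V. Kapitanskii, K. Pileckas, On spaces of solenoidal vector fields
and boundary value problems for the Navier--Stokes equations in domains with
noncompact boundaries, \emph{Trudy Mat. Inst. Steklov} 159 (1983), 5--36.
\bibitem{KLW} M. Korobkov, W. Lyu, S. Weng, On the existence of helical invariant
solutions to steady Navier--Stokes equations (2022).
\bibitem{KPR15} M. Korobkov, K. Pileckas, R. Russo, Solution of Leray's problem for
stationary Navier--Stokes equations in plane and axially symmetric spatial domains,
\emph{Ann. of Math.} 181 (2015), 769--807.
\bibitem{KPR19} M. Korobkov, K. Pileckas, R. Russo, On convergence of arbitrary
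$D$-solution of steady Navier--Stokes system in 2D exterior domains,
\emph{Arch. Ration. Mech. Anal.} 233 (2019); arXiv:1802.04656.
\bibitem{KPR} M. Korobkov, K. Pileckas, R. Russo, On the steady Navier--Stokes
equations in 2D exterior domains, \emph{J. Differential Equations} 269 (2020);
arXiv:1711.02400.
\bibitem{book} M. Korobkov, K. Pileckas, R. Russo, \emph{The Steady Navier--Stokes
System: Basics of the Theory and the Leray Problem}, Birkh\"auser, 2024.
\bibitem{KR} M. Korobkov, X. Ren, On basic velocity estimates for the plane
steady-state Navier--Stokes system and its applications,
\emph{J. Math. Fluid Mech.} 27 (2025); arXiv:2405.17884.
\bibitem{KZ} M. Korobkov, Z. Zhuang, Sharp basic velocity estimates for the plane
steady Navier--Stokes equations through vorticity, arXiv:2609.30844.
\bibitem{L} J. Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et
de quelques probl\`emes que pose l'hydrodynamique,
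\emph{J. Math. Pures Appl.} 12 (1933), 1--82.
\bibitem{R} A. Russo, A note on the exterior two-dimensional steady-state
Navier--Stokes problem, \emph{J. Math. Fluid Mech.} 11 (2009), 407--414.
\bibitem{W} H.\,C. Wente, An existence theorem for surfaces of constant mean
curvature, \emph{J. Math. Anal. Appl.} 26 (1969), 318--344.
\bibitem{Z} Z. Zhang, Leray's problem for the stationary Navier--Stokes equations
with low-regularity data in planar and three-dimensional axisymmetric Lipschitz
domains, arXiv:2611.29707.
\end{thebibliography}}
\end{document}
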